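\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\sn}{sn}

\title{Tree decompositions from balanced separations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof, directly from the definitions, of the theorem of
Dvo\v{r}\'ak and Norin that graphs of separation number $a$ have treewidth at
most $15a$. The proof uses no brambles, flows or disjoint paths, and it yields
the best known bound $4a-2$, due to Chen.
\end{abstract}

\section{Introduction and results}

A graph of small treewidth can be cut into parts of comparable size by deleting
a few vertices, and so can each of its subgraphs. This property determines
treewidth up to a constant factor (see~\cite{HW} for other approximate
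characterizations). Our purpose is to prove this fact by a direct induction.

All graphs are finite. A pair $(A,B)$ of sets with union $V(G)$ is a
\emph{separation} of a graph $G$ if there are no edges between $A\setminus B$
and $B\setminus A$. Its \emph{order} is $|A\cap B|$, and it is \emph{balanced}
if neither $A\setminus B$ nor $B\setminus A$ has more than $\frac23|V(G)|$
vertices. We write $\sn(G)$ for the \emph{separation number} of $G$, the least
$a$ for which all subgraphs of $G$ have balanced separations of order at
most~$a$. A \emph{tree decomposition} of $G$ assigns a subset of $V(G)$, called
a \emph{bag}, to each node of a tree, so that every edge has both ends in some
bag, and the nodes whose bags contain any given vertex form a non-empty subtree.
The \emph{treewidth} $\tw(G)$ is the least $k$ for which this can be done with
bags of size at most $k+1$.

The inequality $\sn(G)\le\tw(G)+1$ goes back to Robertson and
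Seymour~\cite{RS}. In the other direction, Benjamini, Schramm and
Tim\'ar~\cite{BST} deduced from the grid theorem that treewidth is bounded by a
function of the separation number, and Dvo\v{r}\'ak and Norin~\cite{DN} proved
that $\tw(G)\le15\sn(G)$. Their argument combines the duality between treewidth
and brambles~\cite{ST} with the max-flow min-cut theorem and an analysis of
extremal flows. Houdrouge, Miraftab and Morin~\cite{HMM} found a constructive
proof based on repeated applications of Menger's theorem, with a constant of
about $57$ in place of $15$. Recently, Chen~\cite{Chen} refined the method of
brambles and flows to obtain the next statement, and showed that the
coefficient $4$ cannot be lowered.

\begin{theorem}\label{thm-main}
If $G$ is a graph with at least one vertex, then $\tw(G)\le4\sn(G)-2$. In
particular, $\tw(G)\le15\sn(G)$.
\end{theorem}

Our proof of Theorem~\ref{thm-main} invokes no earlier result, but it does use
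earlier ideas. The plan of separating a suitably sized subgraph around a set $R$
of vertices comes from~\cite{DN}. From~\cite{Chen} we take the potential
$|R|+j|N(R)|$, the choice of a subgraph with exactly that many vertices, the
resulting contraction of the potential towards $3j\sn(G)$, and the descent
on~$j$. Decompositions are glued together as in~\cite{RS}.

There are two new steps. First, the subgraph is obtained by a maximal choice
rather than from a flow (Lemma~\ref{lemma-trim}). Second, its separation can be
chosen so that \emph{both} parts of $R$ inherit the property that allowed us to
find the subgraph (Lemma~\ref{lemma-split}). We can therefore apply induction to
both parts, and no bramble is needed to select one of them. These lemmas occupy
Section~\ref{sec-aux}, and the induction is carried out in
Section~\ref{sec-proof}.

\section{Closed sets and separations}\label{sec-aux}

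Throughout this section, $j$ is a fixed positive integer.

\subsection{Closed sets}

For $X\subseteq V(G)$, let $N_G(X)$ be the set of vertices outside $X$ with a
neighbor in $X$, let $N_G[X]=X\cup N_G(X)$, and let
\[
f_G(X)=|X|+j|N_G(X)|=j|N_G[X]|-(j-1)|X|.
\]
Since $N_G[X\cup Y]=N_G[X]\cup N_G[Y]$ and
$N_G[X\cap Y]\subseteq N_G[X]\cap N_G[Y]$, the last expression shows that $f_G$
is submodular:
\begin{equation}\label{eq-sub}
f_G(X\cap Y)+f_G(X\cup Y)\le f_G(X)+f_G(Y).
\end{equation}
We call $X$ \emph{$j$-closed} in $G$ if $f_G(Y)\ge f_G(X)$ whenever
$X\subseteq Y\subseteq V(G)$. This notion, along with (a) and (b) below, is
familiar for other submodular functions; compare the self-sufficient sets of
Hrushovski~\cite{Hru}.

\begin{observation}\label{obs-closed}
Let $X$ be $j$-closed in $G$.
\begin{itemize}
\item[\textnormal{(a)}] For every $Y\subseteq V(G)$, we have
$f_G(X\cap Y)\le f_G(Y)$.
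\item[\textnormal{(b)}] If $X'$ is $j$-closed in $G$, then so is $X\cap X'$.
\item[\textnormal{(c)}] If $j\ge2$, then $X$ is $(j-1)$-closed in $G$.
\end{itemize}
\end{observation}
\begin{proof}
Part (a) follows from (\ref{eq-sub}), as $f_G(X\cup Y)\ge f_G(X)$. Applying it
twice to a set $Y\supseteq X\cap X'$ gives
$f_G(X\cap X')\le f_G(X'\cap Y)\le f_G(Y)$, which proves (b). Finally, being
$j$-closed means that $|Y\setminus X|\ge j(|N_G(X)|-|N_G(Y)|)$ for all
$Y\supseteq X$. The left side is non-negative, so $j$ can be replaced by $j-1$.
\end{proof}

\subsection{Trimming and splitting}

We first trim the graph so that the potential of a given closed set equals the
number of vertices. The lemma takes the place of the clouds of~\cite{DN,Chen}
and the $W$-sequences of~\cite{HMM}. Its proof uses the standard device of
intersecting tight sets, as in the theory of polymatroids~\cite{Edm}.

\begin{lemma}\label{lemma-trim}
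If $R$ is $j$-closed in $G$, then $R$ is also $j$-closed in some induced
subgraph $H$ of $G$ with $N_G[R]\subseteq V(H)$ and $|V(H)|=f_G(R)$.
\end{lemma}
\begin{proof}
Let $H$ be a maximal induced subgraph of $G$ containing $N_G[R]$ such that
\begin{equation}\label{eq-trim}
f_H(Y)\ge|V(H)|\quad\text{whenever }R\subseteq Y\subseteq V(H).
\end{equation}
Such a subgraph exists, since $H=G[N_G[R]]$ satisfies
$f_H(Y)\ge|N_H[Y]|=|V(H)|$ for these sets $Y$. Let $n=|V(H)|$, and call $Y$
\emph{tight} if $R\subseteq Y\subseteq V(H)$ and $f_H(Y)=n$. The set $V(H)$ is
tight, and by (\ref{eq-sub}) and (\ref{eq-trim}), so is the intersection of any
two tight sets. Hence the intersection $T$ of all tight sets is tight.

Suppose that some $v\in N_G(T)$ lies outside $H$, and let $H'=G[V(H)\cup\{v\}]$.
If $R\subseteq Y\subseteq V(H')$, then $N_H(Y\setminus\{v\})\subseteq N_{H'}(Y)$,
and so
\[
f_{H'}(Y)\ge f_H(Y\setminus\{v\})\ge n.
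\]
If the second inequality is an equality, then $T\subseteq Y$, so $v$ belongs to
$Y$ or to $N_{H'}(Y)$, and the first inequality is strict. Thus
$f_{H'}(Y)\ge n+1$ in all cases, contrary to the maximality of $H$.

Consequently $f_G(T)=f_H(T)=n$. As $R$ is $j$-closed in $G$, we obtain
\[
n\le f_H(R)=f_G(R)\le f_G(T)=n.
\]
Equality holds throughout, and (\ref{eq-trim}) now says that $R$ is $j$-closed
in $H$.
\end{proof}

Next, we exchange a balanced separation for one whose sides are closed.

\begin{lemma}\label{lemma-split}
Let $H$ be a graph on $n$ vertices with a balanced separation of order at
most~$a$. Then $H$ has a separation $(A,B)$ of order at most $a$ such that each
$X\in\{A\setminus B,\,B\setminus A\}$ is $j$-closed in $H$ and satisfies
$f_H(X)\le\frac23n+ja$.
\end{lemma}
\begin{proof}
Choose a separation $(A,B)$ of $H$ of minimum order subject to
\begin{equation}\label{eq-split}
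\max(|A|,|B|)+(j-1)|A\cap B|\le\tfrac23n+ja.
\end{equation}
The given balanced separation satisfies (\ref{eq-split}), so $|A\cap B|\le a$.
By symmetry, it suffices to consider $X=A\setminus B$. As
$N_H(X)\subseteq A\cap B$, we have
$f_H(X)\le|A|+(j-1)|A\cap B|\le\frac23n+ja$.

Suppose that $f_H(Y)<f_H(X)$ for some $Y\supseteq X$. Then $|N_H(Y)|<|N_H(X)|$,
so the separation $(A',B')=(N_H[Y],V(H)\setminus Y)$ has smaller order than
$(A,B)$. It also satisfies (\ref{eq-split}), because
$|A'|+(j-1)|A'\cap B'|=f_H(Y)<f_H(X)$ and $B'\subseteq B$. This contradicts the
choice of $(A,B)$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

The decomposition is built by a simple rule: split a closed set if its potential
exceeds $3ja$, and decrease $j$ otherwise.

\begin{lemma}\label{lemma-ind}
Let $a$ and $j$ be positive integers, let $G$ be a graph with $\sn(G)\le a$, and
let $R$ be $j$-closed in $G$. Let $W=N_G(R)$, and suppose that
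\begin{equation}\label{eq-inv}
|R|+j|W|-3ja<(3/2)^d\,a,\qquad\text{where }d=3-|W|/a.
\end{equation}
Then $G[R\cup W]$ has a tree decomposition with bags of size less than $4a$, one
of which contains $W$.
\end{lemma}
\begin{proof}
We use induction on $j+|R|$, for all graphs $G$ at once. If $|R\cup W|<4a$, then
a single bag suffices. We may thus assume that $n=|R|+j|W|$ is at least
$4a+(j-1)|W|$. It follows that $|W|<3a$, since otherwise $n-3ja\ge a$ and
$d\le0$, contrary to (\ref{eq-inv}).

Suppose first that $n\le3ja$. As $n\ge4a$, we have $j\ge2$, and $R$ is
$(j-1)$-closed by Observation~\ref{obs-closed}(c). Moreover,\footnote{Here
$d>0$, and the inequality $e^x\ge ex$ gives $(3/2)^d\ge e\ln(3/2)\,d>d$.}
\[
|R|+(j-1)|W|-3(j-1)a\le3a-|W|=da<(3/2)^d\,a,
\]
so we are done by induction, with $j-1$ in place of $j$.

Suppose now that $n>3ja$. Let $H$ be the $n$-vertex subgraph given by
Lemma~\ref{lemma-trim}, and let $(A,B)$ be its separation given by
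Lemma~\ref{lemma-split}. Partition $R\cup W$ into
\[
R_1=R\cap(A\setminus B),\qquad R_2=R\cap(B\setminus A),\qquad
Z=W\cup(R\cap A\cap B).
\]
Then $|Z|\le|W|+a<4a$. For $i\in\{1,2\}$, we have $N_H(R_i)\subseteq Z$, so
$d_i=3-|N_H(R_i)|/a$ is at least $d-1$. By Observation~\ref{obs-closed}(b)
and~(a), the set $R_i$ is $j$-closed in $H$ and $f_H(R_i)\le\frac23n+ja$. This
is less than $n=f_H(R)$, so $R_i$ is a proper subset of $R$. Furthermore,
\[
f_H(R_i)-3ja\le\tfrac23(n-3ja)<(3/2)^{d-1}a\le(3/2)^{d_i}a.
\]
By induction, $H[N_H[R_i]]$ has a tree decomposition with bags of size less than
$4a$ and with a node $t_i$ whose bag contains $N_H(R_i)$.

Join $t_1$ and $t_2$ to a new node with bag $Z$. Every edge of
$G[R\cup W]=H[R\cup W]$ lies within $N_H[R_1]$, $N_H[R_2]$ or $Z$. A vertex of
$R_i$ occurs only in the $i$-th decomposition, and a vertex of $Z$ that occurs
there belongs to the bag of $t_i$. Hence we have a tree decomposition of
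$G[R\cup W]$, and its bag $Z$ contains~$W$.
\end{proof}

To deduce Theorem~\ref{thm-main}, let $a=\sn(G)$. A one-vertex graph has no
balanced separation of order $0$, so $a\ge1$. For $j=|V(G)|$, the set $R=V(G)$
is trivially $j$-closed, and the left side of (\ref{eq-inv}) is negative. By
Lemma~\ref{lemma-ind}, $G$ has a tree decomposition with bags of size at most
$4a-1$, that is, $\tw(G)\le4a-2$.\qed

\medskip
The exponential term in (\ref{eq-inv}) serves only to reach the optimal
coefficient. If (\ref{eq-inv}) is replaced by $|R|+j|W|\le3(j+1)a$, which both
induction steps visibly preserve, the same argument gives bags of size at most
$6a$: one bag suffices when $j=1$, and $|Z|\le|W|+a\le\frac{11}{2}a$ when
$j\ge2$. This already implies the bound of Dvo\v{r}\'ak and Norin.

\end{document}
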